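\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\fsn}{\mathfrak{S}_n}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\dr}{\delta^{\mathrm{row}}}
\newcommand{\dc}{\delta^{\mathrm{col}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Higher Singular Loci of Schubert Varieties in $SL(n)/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

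\begin{abstract}
A Schubert variety $X_w\subseteq SL(n)/B$ is stratified by the amount $c$ by which the dimension of the tangent space exceeds $\dim X_w$. Billey and Warrington showed that each component of the singular locus is obtained from $w$ by a cycle. We extend this description to the whole stratification. Every component of the stratum of excess $c$ is obtained from $w$ by at most $2c$ cycles of one explicit shape, and there are $O(n^{4c})$ components. The number $2c$ and the exponent $4c$ are optimal for every $c$. The components of the closed locus of excess at least $c$ are obtained by at most $13c$ such cycles, so they too can be listed in polynomial time. No such theorem holds for multiplicity: the locus of multiplicity at least three can have exponentially many components.
\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset SL_n(\bbC)$ be the upper triangular subgroup, and let $X_w$ be the Schubert variety of dimension $l(w)$ indexed by $w\in\fsn$. A local invariant of $X_w$ is constant along $B$-orbits. If it is upper semicontinuous, the locus where it is large is a union of smaller Schubert varieties, and one would like to read the components of that locus directly from $w$.

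For the singular locus this has been done. Lakshmibai and Sandhya \cite{LSa} characterized the smooth $X_w$ and conjectured a description of the components. Gasharov \cite{Ga} proved one direction. The components were then determined independently by Billey and Warrington \cite{BW}, Cortez \cite{Co}, Kassel, Lascoux and Reutenauer \cite{KLR}, and Manivel \cite{Ma}. In the form given in \cite{BW}, each component is indexed by the product of $w$ with a cycle attached to a $4231$ or $3412$ pattern. There are therefore $O(n^4)$ components, and they can be found without searching the Bruhat interval below $w$.

These results concern the generic singular points. Woo and Yong \cite{WY} asked how the singularities worsen at more special points, and showed that the answers can in principle be phrased through interval patterns. See \cite{Dou} for recent work on the non-Gorenstein locus and \cite{Meek} for multiplicity two. The most basic invariant to ask about is the dimension of the tangent space. Lakshmibai and Seshadri \cite{LSe} computed it at any given point. To our knowledge, beyond the singular locus itself, neither a description of the components of its level sets nor a polynomial bound on their number was known. We give both, for every level.

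\section{Main results}

For $x\le w$ let $\cR(x,w)$ be the set of transpositions $t$ with $x<xt\le w$. By \cite{LSe}, the tangent space of $X_w$ at $xB$ has dimension $l(w)+\delta(x,w)$, where
\begin{equation}\label{eq:delta}
\delta(x,w)=\#\cR(x,w)-\bigl(l(w)-l(x)\bigr).
\end{equation}
For $c\ge1$ put
\begin{align*}
\Sigma_c^\circ(X_w)&=\{p\in X_w:\dim T_pX_w=l(w)+c\},\\
\Sigma_c(X_w)&=\{p\in X_w:\dim T_pX_w\ge l(w)+c\}.
\end{align*}
Thus $\Sigma_1$ is the singular locus, $\Sigma_2$ is the locus where $X_w$ is not analytically a hypersurface, and so on. We say that $x$ \emph{indexes a component} of one of these sets if $X_x$ is the closure of one of its irreducible components.

\begin{dfn}\label{dfn:hook}
Let $y\in\fsn$, and let $i<j$ with $y(i)>y(j)$. Split the set
\[
\{s: i<s<j,\ y(j)<y(s)<y(i)\}
\]
into parts $I$ and $J$, possibly empty, such that $s<s'$ and $y(s)<y(s')$ for all $s\in I$, $s'\in J$. Let $\alpha_1<\dots<\alpha_k$ be the positions of the right-to-left maxima of $y|_I$, and $\beta_1<\dots<\beta_m$ those of the left-to-right minima of $y|_J$. We say that
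\[
y\circ(i,\alpha_1,\dots,\alpha_k,j,\beta_m,\dots,\beta_1)
\]
is obtained from $y$ by a \emph{hook cycle}. The \emph{height} of the cycle is the length of a longest increasing subsequence of $y|_I$.
\end{dfn}

When $I$ and $J$ are both nonempty, this is the move of the $4231$ case in \cite{BW}. The next theorem says that this one shape, with its degenerate cases, generates all the strata. The \emph{partners} of a transposition (Definition~\ref{dfn:partner}) are the transpositions that are patch or link incompatible with it in the sense of \cite{BW}.

\begin{thm}\label{thm:main}
Let $w\in\fsn$ and $c\ge1$.
\begin{enumerate}
\item If $x$ indexes a component of $\Sigma_c^\circ(X_w)$, then $x$ is obtained from $w$ by at most $2c$ successive hook cycles, each of height at most $5c+1$. A permutation $x\le w$ obtained in this way indexes a component if and only if $\delta(x,w)=c$ and every element of $\cR(x,w)$ has a partner.
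\item $\Sigma_c^\circ(X_w)$ has at most $(4cn^2)^{2c}$ components.
\item For $n\ge4c$ the number $2c$ in \textup{(1)} cannot be lowered, and for some $w\in\fsn$ both $\Sigma_c^\circ(X_w)$ and $\Sigma_c(X_w)$ have at least $\binom{\lfloor n/(2c)\rfloor}{2}^{2c}$ components.
\end{enumerate}
\end{thm}

So for fixed $c$ the largest possible number of components of $\Sigma_c^\circ$ has order exactly $n^{4c}$. On a component of the closed locus $\Sigma_c$ the generic value of $\delta$ may be far larger than $c$. The number of cycles is nevertheless bounded in terms of $c$ alone.

\begin{thm}\label{thm:closed}
If $x$ indexes a component of $\Sigma_c(X_w)$, then $x$ is obtained from $w$ by at most $13c$ hook cycles. A permutation $x\le w$ obtained in this way indexes a component if and only if $\delta(x,w)\ge c$ and every element of $\cR(x,w)$ has more than $\delta(x,w)-c$ partners. In particular, $\Sigma_c(X_w)$ has at most $n^{39c}$ components, and for fixed $c$ they can be listed in polynomial time.
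\end{thm}

By Theorem~\ref{thm:main}(3), the exponent must grow linearly with $c$. We do not obtain the best constants in Theorem~\ref{thm:closed}, and for $c=1$ the classification in \cite{BW} is more precise.

The singular locus is also the locus of multiplicity at least two. In that direction polynomiality fails at the first step.

\begin{thm}\label{thm:mult}
For $k\ge2$ there is a $w\in\mathfrak S_{3k+2}$ such that the locus of points of multiplicity at least three on $X_w$ has at least $2^k$ irreducible components.
\end{thm}

Sections~\ref{sec:prelim} and~\ref{sec:edges} set up the pictures of Bruhat order used in \cite{BW}. In Section~\ref{sec:slice} we build a transversal slice one row at a time, which distributes $\delta(x,w)$ among the entries of $x$ in two ways. Section~\ref{sec:hook} produces hook cycles. The central inequality, proved in Section~\ref{sec:rest}, shows that the two distributions together pay for all the cycles needed. Sections~\ref{sec:strata} and~\ref{sec:closed} prove the upper bounds, Section~\ref{sec:mult} proves Theorem~\ref{thm:mult}, and Section~\ref{sec:ex} gives the extremal examples.

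\section{Preliminaries}\label{sec:prelim}

The \emph{points} of $v\in\fsn$ are the matrix positions $(i,v(i))$. We write $a\prec b$ if $a$ is strictly above and strictly left of $b$. A \emph{cell} is a pair $e=(p,q)$ with $0\le p,q\le n$, pictured as the unit square with upper left corner $(p,q)$. We use the same letter for a point and for the cell with the same coordinates. A cell divides the matrix into quadrants $\NW(e)$, $\NE(e)$, $\SW(e)$, $\SE(e)$, where north means row $\le p$ and west means column $\le q$.

Let $r_v(e)$ and $r'_v(e)=n-p-q+r_v(e)$ count the points of $v$ in $\NW(e)$ and $\SE(e)$. If $F_q$ is spanned by the first $q$ standard basis vectors, then
\[
X_w=\{V_\bullet:\dim(V_p\cap F_q)\ge r_w(p,q)\text{ for all }p,q\}.
\]
Put $d_{x,w}=r_x-r_w=r'_x-r'_w$. Then $x\le w$ if and only if $d_{x,w}\ge0$. Unless another pair is named, all definitions refer to a fixed pair $x\le w$, and we write $D=d_{x,w}$ and $\delta(v)=\delta(v,w)$. A cell is \emph{tight} if $D$ vanishes on it.

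A \emph{pair} of $v$ consists of two points $a\prec b$ of $v$. It \emph{starts} at $a$, \emph{ends} at $b$, and \emph{contains} the cells of the rectangle
\[
[a,b]=\{(p,q):\row a\le p<\row b,\ \col a\le q<\col b\}.
\]
For a pair $t=(a,b)$ of $x$ write $[t]=[a,b]$, and let $x^t$ be obtained by replacing $a$ and $b$ with
\[
a'=(\row a,\col b),\qquad a''=(\row b,\col a).
\]
Then $r_x-r_{x^t}$ is the indicator function of $[t]$. So $\cR(x,w)$ is identified with the set of pairs of $x$ containing no tight cell. We call these pairs \emph{edges}, and write $\deg(a)$ for the number of edges starting at $a$. If $x<v\le w$, then $x^t\le v$ for some edge $t$. Transposing the matrices, or rotating them by a half turn, preserves edges and $\delta$. The rotation exchanges starts and ends.

\begin{fact}[{\cite[Lemma A.4]{KL}; see \cite[\S3]{WY}}]\label{fact:slice}
Let $\Omega_x$ be the opposite Schubert cell of $x$. For $x\le w$ the slice $N_{x,w}=X_w\cap\Omega_x$ is irreducible of dimension $l(w)-l(x)$, and its general point lies in the Schubert cell of $w$. It has an open neighborhood in $X_w$ isomorphic to $N_{x,w}\times\bbC^{l(x)}$.
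\end{fact}

\section{Incompatible edges}\label{sec:edges}

If $a\prec b\prec s$, then $[a,s]$ is the union of $[a,b]$, $[b,s]$ and two \emph{side rectangles}, one to the northeast and one to the southwest.

\begin{dfn}\label{dfn:partner}
Two edges with four distinct endpoints are \emph{patch partners} if they both contain some cell $e$ with $D(e)=1$. Edges $(a,b)$ and $(b,s)$ are \emph{link partners}, and $(a,b,s)$ is a \emph{link}, if both side rectangles contain tight cells. Let $E_t$ be the set of all partners of an edge $t$, and let $p_s(t)$ be the number of them that start at $s$.
\end{dfn}

Note that partners never start at the same point. These configurations are those of \cite{BW}, and similar ones are used in \cite{Ga,Ma}. We need the following exact count.

\begin{lem}\label{lem:drop}
Let $t=(a,b)$ be an edge.
\begin{enumerate}
\item $\delta(x)-\delta(x^t)=\#E_t$.
\item If $s$ is above $a$ or left of $a$, then passing from $x$ to $x^t$ lowers $\deg(s)$ by $p_s(t)$.
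\item At most $\delta(x)$ pairs of $w$ contain no tight cell.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a set $Z$ of cells disjoint from $[t]$, and call a pair \emph{blocked} if it contains a cell of $Z$. Compare the pairs that a third point $s$ forms with $a,b$ and with $a',a''$. If $b\prec s$ and $Q,Q'$ are the side rectangles, then
\[
[a,s]=[t]\cup Q\cup Q'\cup[b,s],\quad [a',s]=Q\cup[b,s],\quad [a'',s]=Q'\cup[b,s].
\]
The number of blocked pairs therefore rises by one if $Z$ meets $Q$ and $Q'$ but not $[b,s]$, and is unchanged otherwise. The case $s\prec a$ is symmetric. If $a\prec s\prec b$, two unblocked pairs disappear. In every other position, either $s$ forms no pair before or after, or it forms one before and one after, with rectangles differing by a subset of $[t]$.

Take $Z$ to be the set of tight cells. By \eqref{eq:delta}, $x$ has $\binom n2-l(w)-\delta(x)$ blocked pairs. In $x^t$ there is one more for each link partner of $t$. Now enlarge $Z$ to the tight set of $(x^t,w)$ by adding the cells of $[t]$ with $D=1$. Pairs involving $a'$ or $a''$ contain no cell of $[t]$, so the newly blocked pairs are exactly the patch partners of $t$. This proves (1), and counting only pairs that start at $s$ proves (2).

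For (3), keep the original $Z$ and follow a chain of transpositions up from $x$ to $w$. The number of blocked pairs never decreases, and $w$ has $\binom n2-l(w)$ pairs in all.
\end{proof}

In particular $\delta$ is order reversing. The components of $\Sigma_c^\circ$ and $\Sigma_c$ are indexed by the maximal $x\le w$ with $\delta(x)=c$ and $\delta(x)\ge c$, respectively. So Lemma~\ref{lem:drop}(1) gives the two tests by partners in Theorems~\ref{thm:main} and~\ref{thm:closed}. What remains is to reach $x$ from $w$.

\section{Building the slice one row at a time}\label{sec:slice}

For a point $a$ of $x$, let $\eps_a$ be the standard basis vector numbered $\col a$. We index the coordinates of vectors by the points of $x$. The cell $\Omega_x$ is the affine space of arrays $z=(z_{ab})_{a\prec b}$. The \emph{rows} of $z$ are
\[
\rho_a=\eps_a+\sum_{b\succ a}z_{ab}\eps_b,
\]
and its flag is $V_p=\langle\rho_a:\row a\le p\rangle$. For a cell $e=(p,q)$, unitriangularity gives
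\begin{equation}\label{eq:dec}
\bbC^n=F_q\oplus\langle\rho_u:u\in\NE(e)\rangle\oplus\langle\eps_u:u\in\SE(e)\rangle.
\end{equation}
Let $\pi_e$ be the projection onto the last summand. Computing $\pi_e(\zeta)$ uses only rows $\rho_u$ such that $u\in\NE(e)$ and $u\succeq u_0$ for some $u_0$ in the support of $\zeta$. The coordinate $\pi_e(\zeta)_b$ is $\zeta_b$ plus a combination of the $\zeta_u$ with $u\prec b$. If $\zeta$ has no support in $\NE(e)$, then $\pi_e(\zeta)$ is simply its restriction to $\SE(e)$.

Let $M_e$ be the matrix with rows $\pi_e(\rho_a)$, $a\in\NW(e)$. Then $\dim(V_p\cap F_q)=r_x(e)-\rank M_e$, so
\begin{equation}\label{eq:N}
N:=N_{x,w}=\{z:\rank M_e\le D(e)\text{ for all }e\}.
\end{equation}
In particular, $N$ contains the coordinate axis of $z_{ab}$ for each edge $(a,b)$.

Let $\Lambda$ be an upper set of points of $x$ for the order $\prec$. Let $N_\Lambda\subseteq N$ be defined by $\rho_u=\eps_u$ for all $u\notin\Lambda$.

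\begin{lem}\label{lem:retract}
Replacing $\rho_u$ by $\eps_u$ for all $u\notin\Lambda$ defines a retraction $N\to N_\Lambda$. Among the $v$ with $x\le v\le w$ and $d_{x,v}(u)=0$ for all $u\notin\Lambda$ there is a greatest element $w_\Lambda$, and $N_\Lambda=N_{x,w_\Lambda}$.
\end{lem}

\begin{proof}
Treat the points $u\notin\Lambda$ from top to bottom. When $u$ is reached, all $z_{u_0u}$ already vanish. The torus element that rescales $\eps_u$ then just rescales the $z_{ub}$, and we pass to the limit. This gives the retraction, so $N_\Lambda$ is irreducible.

The rows outside $\Lambda$ are trivial if and only if $M_u=0$ for all $u\notin\Lambda$, because $\pi_u(\rho_u)=\rho_u-\eps_u$ and $\NW(u)$ misses $\Lambda$. So $N_\Lambda$ is the union of the $N_{x,v}$ over the stated $v$. By irreducibility it equals one of them.
\end{proof}

When $\Lambda$ consists of the points below row $r$, we write $w^{(r)}$ for $w_\Lambda$. It is the greatest permutation between $x$ and $w$ that agrees with $x$ in the first $r$ rows. The same statement holds for columns.

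Now suppose that $a\notin\Lambda$ and that $\Lambda$ contains every $u\succ a$. Put $W_a=\langle\eps_u:u\succ a\rangle$. For $z\in N_\Lambda$, let $L_a(z)$ be the set of $\zeta\in W_a$ such that setting $\rho_a=\eps_a+\zeta$ gives a point of $N$. This is the fiber of $N_{\Lambda\cup a}\to N_\Lambda$. It is a linear subspace, because in each $M_e$ only row $a$ can depend on $\zeta$, and it does so linearly.

For each pair $(a,u)$ that is not an edge, choose a \emph{lowest} tight cell $f(a,u)$ in $[a,u]$. Then $L_a(z)$ is contained in
\[
B_a(z)=\{\zeta\in W_a:\pi_{f(a,u)}(\zeta)_u=0\text{ for all such }u\}.
\]
These equations are unitriangular and involve only the rows of points $\succ a$. So the $\zeta_b$, for $(a,b)$ an edge, are free coordinates on $B_a(z)$. Define
\[
\delta_a(\Lambda)=\deg(a)-(\dim N_{\Lambda\cup a}-\dim N_\Lambda).
\]
By the theorem on fiber dimension, $L_a(z)$ has codimension at most $\delta_a(\Lambda)$ in $B_a(z)$, with equality for general $z$. We write $\dr_a$, $\dc_a$ and $\delta^0_a$ for $\delta_a(\Lambda)$ when $\Lambda$ is the set of points below $a$, right of $a$, and $\succ a$, respectively. A point is \emph{free} if $\dr_a=\dc_a=0$.

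\begin{lem}\label{lem:local}
We have the following.
\begin{enumerate}
\item $\sum_a\dr_a=\sum_a\dc_a=\delta(x)$, and $\dr_a,\dc_a\ge\delta^0_a\ge0$.
\item If an edge starting at $a$ has a partner starting in $\Lambda$, then $\delta_a(\Lambda)\ge1$. Hence, if $a$ is free, every partner of such an edge starts at a point $\prec a$.
\item If $s$ is above the start of an edge $t$, then passing from $x$ to $x^t$ lowers $\dr_s$ by $p_s(t)$. The same holds for $\dc_s$ if $s$ is left of the start of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sums telescope. By Lemma~\ref{lem:retract}, making trivial the rows of all points not $\succeq a$ can only enlarge $L_a(z)$.

(2) Let the edge be $(a,b)$. Let $z$ have coordinate $1$ at the partner and $0$ elsewhere, and take $\zeta\in B_a(z)$ with $\zeta_b=1$. For a patch partner at the cell $e$, adding the row $\eps_a+\zeta$ gives $\rank M_e=2$. For a link $(a,b,s)$, the tight cells in the side rectangles impose $\zeta_s=0$ and $\zeta_s=\zeta_b$. In both cases $\zeta\notin L_a(z)$.

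(3) For $r\le\row s$, the permutation $w^{(r)}$ is the same for $x$ and for $x^t$. So only $\deg(s)$ changes, and Lemma~\ref{lem:drop}(2) applies. Columns are treated in the same way.
\end{proof}

\section{Hook cycles and corners}\label{sec:hook}

Hook cycles arise when one rank condition is strengthened by one. Cortez studied this operation in \cite[\S2]{Co}. We give a short proof of the form we need.

\begin{lem}[Hook Lemma]\label{lem:hook}
Let $x<y$, and suppose that every edge of $(x,y)$ contains the cell $e$. Let $P$ and $Q$ be the sets of starts and ends of these edges. If $d_{x,y}(e)=1$ or $\#P=1$, then $d_{x,y}$ is the indicator function of
\[
\Gamma=\bigcup_{a\in P,\ b\in Q}[a,b],
\]
and $x$ is obtained from $y$ by a hook cycle. In that cycle $i$ is the top row of $P$, $y(j)$ is the leftmost column of $P$, and the points of $y|_I$ lie in $\NW(e)$. If $\#P=1$, then $I=\emptyset$.
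\end{lem}

\begin{proof}
We have $P\subseteq\NW(e)$ and $Q\subseteq\SE(e)$. No point $s$ of $x$ satisfies $a\prec s\prec b$ for an edge $(a,b)$, since the edges $(a,s)$ and $(s,b)$ cannot both contain $e$. Hence $P$ and $Q$ are antichains.

On $N_{x,y}$, the equations of the spaces $B_a$ express a non-edge coordinate $z_{au}$ as a signed sum of products along chains $a\prec\dots\prec u$ with at least two steps. No two edges are consecutive, so by induction on the size of $[a,u]$ all non-edge coordinates vanish. Thus $N_{x,y}$ consists of $P\times Q$ matrices $(z_{ab})$ of rank at most one. For edges $(a,b)$ and $(\bar a,\bar b)$, the function $z_{a\bar b}z_{\bar ab}=z_{ab}z_{\bar a\bar b}$ is nonzero by irreducibility. So every element of $P\times Q$ is an edge.

List $P$ as $a_1,\dots,a_k$ and $Q$ as $b_1,\dots,b_m$ from top to bottom. Let $v$ be obtained from $x$ by replacing these points with
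\[
(\row a_1,\col b_1),\quad(\row b_m,\col a_k),\quad(\row a_{h+1},\col a_h),\quad(\row b_h,\col b_{h+1}),
\]
for all possible $h$. Then $r_x-r_v$ is the indicator function of $\Gamma$, so $x\le v\le y$. As $x$ and $v$ differ by a $(k+m)$-cycle,
\[
l(v)-l(x)\ge k+m-1\ge\dim N_{x,y}.
\]
Hence $v=y$. Take the inversion of $y$ formed by the first two points displayed. No point of $y$ is interior to any $[a,b]$ with $a\in P$, $b\in Q$. So the points of $y$ inside the rectangle of the inversion lie in $\NW(e)$ or $\SE(e)$. The maximal ones in $\NW(e)$ form the third family displayed, and the minimal ones in $\SE(e)$ form the fourth. This is Definition~\ref{dfn:hook}.
\end{proof}

\begin{cor}\label{cor:moves}
Let $x<y$. Each of the following moves replaces $y$, by one hook cycle, with a permutation $\bar y$ such that $x\le\bar y<y$.
\begin{enumerate}
\item \emph{Row move.} Let $a$ be the highest point of $x$ that is not a point of $y$, and put $\bar y=y^{(\row a)}$. The cycle has height $0$, and some edge of $(x,y)$ starts at $a$.
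\item \emph{Cell move at $e$}, where $d_{x,y}(e)\ge1$. Take $\bar y$ maximal between $x$ and $y$ with $d_{\bar y,y}(e)\ge1$. This lowers $d_{x,y}(e)$ by one.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), maximality shows that every edge of $(\bar y,y)$ starts at $a$. The degree of $a$ for $(x,y)$ is at least $l(y)-l(\bar y)>0$, because $\dr_a\ge0$ for that pair. In (2), maximality shows that $d_{\bar y,y}(e)=1$ and that every edge of $(\bar y,y)$ contains $e$. Apply the Hook Lemma.
\end{proof}

For a point $a$ of $x$, consider the tight cells $f$ with $a\in\NW(f)$. List the componentwise minimal ones as $f_0,\dots,f_m$ from northeast to southwest. Cells in row or column $n$ are tight, so $\row f_0=\row a$ and $\col f_m=\col a$. The \emph{corners} of $a$ are the cells $g_h=(\row f_h,\col f_{h-1})$, $1\le h\le m$. Put
\[
\lambda_a=\sum_h D(g_h).
\]

\begin{lem}[Corner Lemma]\label{lem:corner}
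We have the following.
\begin{enumerate}
\item If $(a,b,s)$ is a link, then $[b,s]$ contains a corner of $a$.
\item $D(a)\le\deg(a)$.
\item Let $\Lambda=\{u:u\succ a\}$. For general $z\in N_\Lambda$, the space
\[
C_a(z)=\{\zeta\in W_a:\pi_f(\zeta)=0\text{ for all tight $f$ with }a\in\NW(f)\}
\]
has codimension $\lambda_a$ in $B_a(z)$. Since $L_a(z)\subseteq C_a(z)$, we get $\delta_a^0\ge\lambda_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f_{h-1}$ be the last cell in the list with row less than $\row b$. Since $[a,b]$ has no tight cell, $\col f_{h-1}\ge\col b$. The northeast side rectangle gives $\col f_{h-1}<\col s$, and the southwest one gives $\row b\le\row f_h<\row s$. So $g_h\in[b,s]$.

(2) The number of points of a permutation $v$ in $\bigcup_h\SE(f_h)$ is
\[
\nu(v)=\sum_h r'_v(f_h)-\sum_h r'_v(g_h).
\]
Hence $\deg(a)=r'_x(a)-\nu(x)=\bigl(r'_w(a)-\nu(w)\bigr)+D(a)+\lambda_a\ge D(a)$.

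(3) Let $r=\row a$ and $v=w^{(r)}$. The spaces involved depend only on the rows of points $\succ a$, so we may take $z$ general in $N_{x,v}$. For tight $f=(p,q)$ we have $\ker\pi_f=F_q+V_p$. A basis adapted to both flags shows that the intersection of the relevant kernels has codimension $\nu(v)$ in $\bbC^n$. It contains $\eps_u$ for all $u\not\succ a$, so $C_a(z)$ has codimension $\nu(v)$ in $W_a$. Its codimension in $B_a(z)$ is therefore $\nu(v)-\nu(x)=\sum_h d_{x,v}(g_h)$.

It remains to see that $d_{v,w}(g_h)=0$. We pass from $w$ to $v$ by row moves in rows $\le r$. If the region $\Gamma$ of such a move contained $g_h$, it would also contain the tight cell $f_{h-1}$ directly above $g_h$, which is impossible.
\end{proof}

\section{Restrictions on free points}\label{sec:rest}

At most $2\delta(x)$ points are not free. We must also control the free points that start an edge with a patch partner.

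\begin{prop}\label{prop:free}
Let $s_1,\dots,s_k$, with $k\ge1$, be distinct free points. Suppose each starts an edge having a patch partner that starts at $a$. Then
\[
\delta^0_a\ge k\qquad\text{and}\qquad\delta^0_a\ge\min(k,\lambda_a)+1.
\]
\end{prop}

\begin{proof}
Number the $s_i$ from top to bottom. Let $(a,b_i)$ and $(s_i,\bar b_i)$ be the patch partners, with common cell $e_i$, where $D(e_i)=1$. By Lemma~\ref{lem:local}(2) we have $a\prec s_i$, so $(s_i,b_i)$ is also an edge.

Let $\Lambda=\{u:u\succ a\}$. We work at a general point $z$ of $N_{\Lambda\cup a}$, and omit $z$ from the notation. Put
\[
m_i=\pi_{e_i}(\rho_{s_i}),\qquad Y_i=\pi_{e_i}(B_{s_i}).
\]
The $\bar b_i$-coordinate of $m_i$ is nonzero, since this is so on the axis of $(s_i,\bar b_i)$. Hence every row of $M_{e_i}$ is a multiple of $m_i$, and every $\zeta\in L_a$ satisfies
\begin{equation}\tag{$*_i$}
\pi_{e_i}(\zeta)\in\bbC m_i.
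\end{equation}

\smallskip\noindent
\emph{Step 1. If $i<l$, then $\row s_l>\row e_i$.}

No $s_h$ with $h\ne i$ lies in $\NW(e_i)$. Otherwise $(s_h,b_i)$ would be a patch partner of $(s_i,\bar b_i)$, and the higher of $s_h,s_i$ would not be free. For $i<l$, the condition $s_i\notin\NW(e_l)$ gives $\col s_l\le\col e_l<\col s_i\le\col e_i$. Then $s_l\notin\NW(e_i)$ gives the claim.

\smallskip\noindent
\emph{Step 2. Let $s=s_i$. Let $U$ be a subspace that depends algebraically either only on the rows of points below $s$, or only on the rows of points right of $s$. If $\rho_s-\eps_s\in U$ for general $z$, then $B_s\subseteq U$ for general $z$.}

Let $\Lambda'\subset\Lambda$ be the set of points in question. Since $s$ is free, every fiber of $N_{\Lambda'\cup s}\to N_{\Lambda'}$ is the whole of $B_s$. By Lemma~\ref{lem:retract}, the hypothesis holds on a dense open subset of $N_{\Lambda'\cup s}$. So it holds on a dense subset of a general fiber, along which $U$ is constant.

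\smallskip
In Steps 3 and 4 we fix $i$ and write $s,b,\bar b,m,Y$ and $e=(p,q)$ without the index. Let $K_i$ be the space of $\zeta\in W_a$, supported in rows $>p$, such that
\begin{equation}\label{eq:low}
\begin{gathered}
\pi_f(\zeta)=0\text{ for all tight $f$ with $a\in\NW(f)$ and $\row f\ge p$},\\
\text{and $(*_l)$ holds for all $l>i$.}
\end{gathered}
\end{equation}
By Step 1, $K_i$ depends only on the $\rho_u$ with $\row u>p$.

\smallskip\noindent
\emph{Step 3. $Y\subseteq\pi_e(K_i)$.}

Subtract from $\rho_a-\eps_a$ a combination of the $\rho_u$ with $u\succ a$ and $\row u\le p$, leaving a vector $\zeta$ supported in rows $>p$. For a cell $f$ with $\row f\ge p$, the map $\pi_f$ sends $\rho_a$ and each such $\rho_u$ either to zero or to a row of $M_f$. It kills $\eps_a$ if $a\in\NW(f)$. Hence $\zeta$ satisfies \eqref{eq:low}, and $\pi_e(\zeta)\in\bbC m$. On the axis of $(a,b)$, $\zeta$ is a nonzero multiple of $\eps_b$, so $\pi_e(\zeta)\ne0$ for general $z$. Thus $m\in\pi_e(K_i)$. Now apply Step 2 to the points below $s$.

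\smallskip\noindent
\emph{Step 4. Some $\zeta_i\in K_i\cap B_a$ violates $(*_i)$.}

Let $\eta\in B_s$ have free coordinate $1$ at $b$ and all other free coordinates $0$. It is supported on points $\succeq b$, so $\eta=\pi_e(\eta)\in Y$. The same construction for $\bar b$ shows that $\dim Y\ge2$. By Step 3, choose $\zeta_i\in K_i$ whose restriction to $\SE(e)$ is $\eta$. It violates $(*_i)$, because $\eta\ne0$ and $\eta_{\bar b}=0$.

We check the equation of $B_a$ for a non-edge $(a,u)$, with $f=f(a,u)$. If $\row f\ge p$, it holds by \eqref{eq:low}. If $\row f<p$, it reads $(\zeta_i)_u=0$, which is clear for $\row u\le p$. Suppose $\row u>p$. Since $f\notin[a,b]$, we have $\col f>q$. So $u\in\SE(e)$ and $(\zeta_i)_u=\eta_u$. If $(s,u)$ is an edge, then $\eta_u=0$ because $u\ne b$. Otherwise $f(s,u)$ lies in $[a,u]$, and so has row at most $\row f<p$ by the choice of $f$. The corresponding equation of $B_s$ then reads $\eta_u=0$.

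\smallskip
Each $\zeta_i$ violates $(*_i)$ and satisfies $(*_l)$ for $l>i$. So $\zeta_1,\dots,\zeta_k$ are independent in $B_a/L_a$, and $\delta_a^0\ge k$.

\smallskip\noindent
\emph{Step 5. Either $\delta_a^0\ge\lambda_a+1$ or $\delta_a^0\ge k+1$.}

Take $i=1$. Let $q^*$ be the least column of a tight cell $f$ with $a\in\NW(f)$ and $\row f<p$. Then $q<q^*\le n$. Put $e^*=(p,q^*)$, and let $\kappa$ denote restriction of coordinates to $\SE(e^*)$.

Suppose first that $\dim\kappa(Y)\le1$. Then $Y\cap\ker\kappa\ne0$. This space is not $\bbC m$, because $\kappa(m)=0$ would give $\kappa(Y)=0$ by Step 2, while $\dim Y\ge2$. By Step 3 there is then a $\zeta\in K_1$ that violates $(*_1)$ and lies in $F_{q^*}$. It satisfies the equations of $C_a$ from rows $\ge p$ by \eqref{eq:low}, and the others by the choice of $q^*$. Thus $L_a\subsetneq C_a$, and $\delta_a^0\ge\lambda_a+1$.

Suppose now that $\dim\kappa(Y)\ge2$. Let $\Upsilon$ be the set of points $u\succ a$ in $\NE(e)$ with $\col u\le q^*$, and let $T=\langle\pi_{e^*}(\rho_u):u\in\Upsilon\rangle$. For $\zeta\in W_a$, let $c_u(\zeta)$ be the coefficient of $\rho_u$ in \eqref{eq:dec}. Then
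\[
\pi_{e^*}(\zeta)=\chi(\zeta)+\kappa\pi_e(\zeta),\qquad\text{where }\chi(\zeta)=\sum_{u\in\Upsilon}c_u(\zeta)\pi_{e^*}(\rho_u).
\]
For $\zeta\in L_a$ the left side vanishes, since $\ker\pi_f\subseteq\ker\pi_{e^*}$ for the tight cell $f$ defining $q^*$. Hence $\chi(L_a)\subseteq\bbC\kappa(m)$. For $\zeta=\rho_a-\eps_a$, the vector $\pi_e(\zeta)$ is a nonzero multiple of $m$, as the axis of $(a,b)$ again shows. So $\kappa(m)\in T$. The space $T$ depends only on the rows of points right of $s$. Step 2 therefore gives $\kappa(Y)\subseteq T$, and $\dim T\ge2$.

By the choice of $q^*$, $(a,u)$ is an edge for all $u\in\Upsilon$. The $c_u(\zeta)$, $u\in\Upsilon$, are unitriangular in the corresponding free coordinates $\zeta_u$, so $\chi(B_a)=T$. Choose $\zeta_0\in B_a$ with $\chi(\zeta_0)\notin\bbC\kappa(m)$. The vectors $\zeta_1,\dots,\zeta_k$ are supported in rows $>p$, so $\chi$ kills them. Hence $\zeta_0,\dots,\zeta_k$ are independent in $B_a/L_a$.
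\end{proof}

\begin{cor}\label{cor:budget}
Let $S$ be the set of points of $x$ that either are not free or start an edge with a patch partner. Then
\[
\#S+\sum_a\lambda_a\le2\delta(x).
\]
\end{cor}

\begin{proof}
Assign each free point of $S$ to the start of one of the patch partners in question. Let $k_a$ be the number of points assigned to $a$. If $a$ is free, then $k_a=\lambda_a=0$. If $a$ is not free, we claim that
\[
\dr_a+\dc_a\ge1+k_a+\lambda_a.
\]
For $k_a=0$ this holds because both terms on the left are at least $\lambda_a$ and one is positive. For $k_a\ge1$, both terms are at least $\max(k_a,\lambda_a)$ and at least $\min(k_a,\lambda_a)+1$. Sum over $a$ and use Lemma~\ref{lem:local}(1).
\end{proof}

\section{Components of the strata}\label{sec:strata}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)} and \textup{(2)}]
Let $x$ index a component of $\Sigma_c^\circ(X_w)$. Then $\delta(x)=c$ and every edge has a partner. Start with $y=w$. While $y\ne x$, let $a$ be the highest point of $x$ that is not a point of $y$, and let $(a,b)$ be an edge of $(x,y)$. It is also an edge of $(x,w)$.

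If $a\in S$, make a row move. If $a\notin S$, then by Lemma~\ref{lem:local}(2) a partner of $(a,b)$ must come from a link $(s,a,b)$. So $[a,b]$ contains a corner $g$ of $s$. Thus $d_{x,y}(g)\ge1$, and we make a cell move at $g$.

There is at most one row move for each point of $S$, and there are at most $D(g)$ cell moves at each corner $g$. By Corollary~\ref{cor:budget} we reach $x$ after at most $2c$ moves.

We now bound the height of a cell move at a corner $g_h$ of $s$, with $i,j,I$ as in Definition~\ref{dfn:hook}. The region $\Gamma$ of the move contains the cells directly above $g_h$ as far as row $i$, and those directly left of $g_h$ as far as column $y(j)$. It contains neither of the tight cells $f_{h-1}$ and $f_h$. So every cell $(p,q)$ contained in a pair of $y|_I$ satisfies
\[
\row f_{h-1}<p<\row f_h,\qquad\col f_h<q<\col f_{h-1}.
\]
No such cell is tight. By Lemma~\ref{lem:drop}(3), an increasing subsequence of $y|_I$ has at most $c+1$ points of $w$. Its other points were created by earlier moves, each of which creates two antichains. So its length is at most $c+1+4c$. This proves (1).

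For a given inversion, different splittings in Definition~\ref{dfn:hook} have different heights. Counting the option of stopping, there are at most $1+(5c+2)\binom n2\le4cn^2$ choices at each of $2c$ steps. This proves (2).
\end{proof}

\section{Components of the higher singular loci}\label{sec:closed}

Throughout this section $x$ indexes a component of $\Sigma_c(X_w)$, so $\delta(x^t)\le c-1$ for every edge $t$. By Corollary~\ref{cor:budget} and its rotation,
\begin{equation}\label{eq:few}
\begin{gathered}
\text{in $(x^t,w)$, the edges having a patch partner have}\\
\text{at most $2c-2$ distinct starts and at most $2c-2$ distinct ends.}
\end{gathered}
\end{equation}

\subsection{Preparatory lemmas}

\begin{lem}\label{lem:inside}
Let $(a,b)$ be an edge. At most $2c-1$ points $s\succ a$ start a patch partner of $(a,b)$, and at most $2c-1$ points $s\prec b$ end one.
\end{lem}

\begin{proof}
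By rotation it suffices to treat starts. Let $s_0$ be the highest such point, and let $t$ be the edge $(a,s_0)$. The partners starting at the other points lie below $[t]$. In $x^t$ they are patch partners of the edge $(a'',b)$. Apply \eqref{eq:few}.
\end{proof}

\begin{lem}\label{lem:lambda}
If $(s,a,b)$ is a link, then $\lambda_s\le7c-3$.
\end{lem}

\begin{proof}
Put $t=(a,b)$. By Lemmas~\ref{lem:local} and~\ref{lem:corner}, $\lambda_s\le\dr_s\le c-1+p_s(t)$. Apart from $(s,a)$, the partners of $t$ starting at $s$ are patch partners $(s,u)$. Since $[s,b]$ contains a tight cell, $u\not\succ b$. At most $2c-1$ of these $u$ satisfy $u\prec b$.

Suppose at least two of the $u$ lie northeast of $b$. Let $e$ be a patch cell for the highest one. Then all of them lie in $\SE(e)$. In $x^{(s,a)}$, each of them ends two edges $(s',u)$ and $(s'',u)$ containing $e$, and so ends an edge with a patch partner. By \eqref{eq:few} there are at most $2c-2$ of them. So in any case at most $2c-1$ of the $u$ lie northeast of $b$, and likewise southwest. Thus $p_s(t)\le1+3(2c-1)$.
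\end{proof}

\begin{lem}\label{lem:twin}
Let $t$ be an edge, and let $\Theta$ be the set of starts of edges $\bar t$ with $E_{\bar t}=E_t$. Then $\#\Theta\le4c$.
\end{lem}

\begin{proof}
No edge of $E_t$ starts in $\Theta$. Apply Lemma~\ref{lem:local}(3) to a $\bar t$ with lowest start. It shows that at most $c-1$ other points $s\in\Theta$ have $\dr_s>0$. The same holds for columns, so at most $2c$ points of $\Theta$ are not free. The set $E_t$ is nonempty, so fix $(a,b)\in E_t$. A free point $s\in\Theta$ satisfies $s\succ a$, and either equals $b$ or starts a patch partner of $(a,b)$. By Lemma~\ref{lem:inside} there are at most $2c$ of these.
\end{proof}

\begin{lem}\label{lem:transport}
Let $t=(a,b)$ and $t_1$ be distinct edges that are not partners, and let $e\in[t_1]\setminus[t]$. Then $(x^t,w)$ has an edge containing $e$ that is obtained from $t_1$ by replacing $a$ or $b$, if it occurs, with $a'$ or $a''$.
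\end{lem}

\begin{proof}
If $t_1$ involves neither $a$ nor $b$, it remains an edge. If $t_1=(a,u)$, then $e$ lies in $[a',u]$ or $[a'',u]$, and that rectangle is contained in $[t_1]\setminus[t]$. If $t_1=(u,a)$, then one side rectangle of $(u,a,b)$ has no tight cell, so $(u,a')$ or $(u,a'')$ is an edge. The other two cases follow by rotation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}

Among the $y$ with $x<y\le w$ for which $\delta(y)$ is largest, choose a maximal one. Either $y=w$, or $y$ indexes a component of $\Sigma^\circ_{\delta(y)}(X_w)$. So $y$ is obtained from $w$ by at most $2c-2$ hook cycles. Moreover $\delta(v)=\delta(y)$ whenever $x<v\le y$. Partners and links will always be taken with respect to $w$.

Choose an edge $t=(a,b)$ of $(x,y)$ with $a$ as low as possible, and then with $b$ as far right as possible. No point of $x$ lies strictly between $a$ and $b$, so $x$ is obtained from $x^t$ by a hook cycle. By Lemma~\ref{lem:drop}(1), all edges of $(x,y)$ have equally many partners, and no edge of $(x^t,y)$ has a partner.

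No edge $(a',u)$ of $(x^t,y)$ exists. Indeed, if $u$ were above $b$ then $(a,u)$ would be an edge of $(x,y)$, and otherwise $(b,u)$ would be one. Both contradict the choice of $t$.

\smallskip\noindent
\emph{Claim. Let $(s,\bar u)$ be an edge of $(x^t,y)$ with $s\ne a''$ and $\bar u\ne a'$. Then either $s\in\Theta$, or $[s,\bar u]\supseteq[s,u]$ for some link $(s,u,b)$ of $x$.}

Here $\Theta$ is as in Lemma~\ref{lem:twin}. The point $s$ is a point of $x$. Put $u=a$ if $\bar u=a''$, and $u=\bar u$ otherwise. In the first case $s\prec a$, since otherwise $(s,b)$ would be an edge of $(x,y)$ starting below $a$. In both cases $t_0=(s,u)$ is an edge of $(x,y)$, $[t_0]\subseteq[s,\bar u]$, and $s$ is above $a$. No cell of $[t_0]$ with $D=1$ lies in $[t]$.

Assume that $(s,u,b)$ is not a link. Then $t$ is not a partner of $t_0$. We show that $E_{t_0}\subseteq E_t$, which forces equality and hence $s\in\Theta$. Suppose $t_1\in E_{t_0}\setminus E_t$. In each case below we find a partner of $(s,\bar u)$ in $x^t$, which is a contradiction.
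\begin{enumerate}
\item $t_1$ is a patch partner of $t_0$, at a cell $e$. Lemma~\ref{lem:transport} gives an edge of $(x^t,w)$ containing $e$. It is a patch partner of $(s,\bar u)$ provided it has no endpoint in common with it. This could fail only if $\bar u=a''$ and $t_1$ ends at $b$. But then $e$ is above $[t]$, and we may replace $b$ with $a'$.
\item $t_1=(u_1,s)$, and $(u_1,s,u)$ is a link. Then $[t_1]$ is above $[t]$, and $(u_1,s,\bar u)$ is a link of $x^t$, because the side rectangles can only grow.
\item $t_1=(u,u_1)$, $(s,u,u_1)$ is a link, and $u\ne a$. By assumption $u_1\ne b$. By Lemma~\ref{lem:transport} the link persists in $x^t$, with $u_1$ replaced by $a'$ or $a''$ if $u_1=a$.
\item $t_1=(a,u_1)$, $(s,a,u_1)$ is a link, and $\bar u=a''$. Since $[s,a'']$ has no tight cell, the tight cells of the southwest side rectangle lie in rows $\ge\row b$. So $a''\prec u_1$, and $(s,a'',u_1)$ is a link of $x^t$.
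\end{enumerate}
This proves the claim.

\smallskip
We now lower $y$ to $x^t$ in three stages, using Corollary~\ref{cor:moves} with $x^t$ in place of $x$.

First, Lemma~\ref{lem:corner}(2) gives $d_{x^t,y}(a')=0$. Let $e$ be the cell $a'-(1,1)$. In passing from the cell $a'$ to $e$, the function $r_{x^t}$ drops by one and $r_y$ by at most two, so $d_{x^t,y}(e)\le1$. After at most one cell move at $e$, no edge ends at $a'$.

Second, suppose $b$ is the last point of some link of $x$. By the rotations of Lemmas~\ref{lem:corner}(1) and~\ref{lem:lambda}, there is a set of cells, on which $D$ has sum at most $7c-3$, that meets $[s,u]$ for every link $(s,u,b)$. After at most $7c-3$ cell moves, no edge contains any of these cells.

By the claim, every remaining edge starts in $\Theta\cup\{a''\}$. So at most $4c+1$ row moves bring us to $x^t$. The total number of hook cycles from $w$ to $x$ is at most
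\[
(2c-2)+1+(7c-3)+(4c+1)+1<13c.
\]
A permutation has fewer than $n^3$ hook cycles, and the test by partners takes polynomial time. This completes the proof. \qed

\section{Points of multiplicity three}\label{sec:mult}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $n=3k+2$, and let $x$ be the direct sum of decreasing blocks $P_0,\dots,P_4$ of sizes $1,k,k,k,1$. For a pair $(a,b)$ of $x$, the cell $e=(\row a,\col b-1)$ has no point of $x$ in $\NE(e)$. So $M_e=0$ says that $z_{\bar a\bar b}=0$ whenever $\bar a$ is weakly above $a$ and $\bar b$ is weakly right of $b$.

Impose this condition for all pairs in non-adjacent blocks. Impose it also when $a$ is the $i$th point of $P_h$ and $b$ is the $j$th point of $P_{h+1}$, counted from the top, where $h\in\{1,2\}$ and $i+j\le k$. After reversing the numbering of $P_1$ and $P_3$, the surviving coordinates form a row vector $\xi$, an upper triangular matrix $U$, a lower triangular matrix $L$, and a column vector $\eta$. Finally impose $M_{(n-1,1)}=0$, which now reads
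\[
\phi:=\xi UL\eta=0.
\]
For general $\xi,\eta$, this is a bilinear form in $(U,L)$ of rank $k\ge2$. So in any factorization of $\phi$, one factor involves only $\xi$ and $\eta$. That factor divides every $\xi_i\eta_j$, and is constant. Thus $\phi$ is irreducible. The conditions imposed are restrictions of closed $B$-stable conditions, so $\{\phi=0\}$ is a union of slices. It therefore equals $N_{x,w}$ for one $w$.

The locus of multiplicity at least three in $X_w$ is a union of Schubert varieties, each of which meets $\Omega_x$ in an irreducible or empty set. By Fact~\ref{fact:slice}, its intersection with $\Omega_x$ is the set where $\phi$ vanishes to order at least three. That set satisfies $UL=0$, as one sees by differentiating in $\xi$ and $\eta$. It contains all points with $UL=0$ and $\xi=\eta=0$. So it maps onto $\mathcal Z=\{(U,L):UL=0\}$, and it suffices to show that $\mathcal Z$ has at least $2^k$ components.

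For $J\subseteq\{1,\dots,k\}$, let $z_J\in\mathcal Z$ be the pair of diagonal $0$--$1$ matrices supported on $J$ and on its complement. On $\mathcal Z$, the lower right $j\times j$ blocks of $U$ and $L$ have product zero, so their ranks sum to at most $j$. Equality holds at $z_J$ for every $j$. Hence the ranks at $z_J$ are the generic ranks on any component containing $z_J$. These ranks determine $J$, so no component contains two of the $z_J$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exmp}
Let $w=456123$ and $x=143265$. There are seven edges and $l(w)-l(x)=5$, so $\delta(x)=2$. Every edge belongs to a link starting at $(1,1)$. So $x$ indexes a component of both $\Sigma_2^\circ(X_w)$ and $\Sigma_2(X_w)$. It is reached by the hook cycles
\[
456123\to156423\to146325\to143265.
\]
\end{exmp}

The extremal examples are direct sums of a permutation used in \cite{BW} for the singular locus.

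\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
Let $k=\lfloor n/(2c)\rfloor$ and $v=[k+1,\dots,2k,1,\dots,k]$. Choose two positions in each half of $v$, and rearrange the resulting $3412$ pattern into the order $1324$, obtaining $x$. No other point of $v$ touches a cell where $d_{x,v}>0$. So $l(v)-l(x)=3$, and $(x,v)$ has exactly four edges, which form two links. Thus $\delta(x,v)=1$ and every edge has a partner. There are $\binom k2^2$ such $x$.

Let $w$ be the direct sum of $c$ copies of $v$, followed by fixed points, and make such a choice in each copy. The result has $\delta=c$, and every edge has a partner. This gives $\binom k2^{2c}$ components of both $\Sigma_c^\circ(X_w)$ and $\Sigma_c(X_w)$.

Finally, use the same construction with $k=2$. A hook cycle acts within one summand. The hook cycles of $3412$ are transpositions, none of which produces $1324$. So $2c$ cycles are needed.
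\end{proof}

We do not know whether the bounds $2c$ and $O(n^{4c})$ also hold for the components of $\Sigma_c(X_w)$ on which $\delta$ exceeds $c$.

\end{document}
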